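\documentclass[a4paper,oneside,reqno,11pt]{article}
\usepackage{latexsym,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{e-definition}[theorem]{Definition}
\newtheorem{remark}{\it Remark\/}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\fm{\mathfrak m}
\def\fa{\mathfrak a}
\def\fq{\mathfrak q}
\def\ord{\mathop{\rm ord}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\n{\noindent}

\begin{document}
\centerline{\large\bf An optimal inequality between log canonical thresholds}
\centerline{\large\bf and Monge-Amp\`ere masses}
\vskip 1cm
\n
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Pham Hoang Hiep bounded the $k$-th Lelong number of a plurisubharmonic singularity from below by the log canonical thresholds of its linear sections. We strengthen his inequality for every $k\geq3$ by bringing in the two preceding Lelong numbers. For ideals, and for the asymptotic multiplicities of any plurisubharmonic germ, the new bound is optimal for all values of the quantities it contains. For Cegrell's class we obtain an explicit quadratic remainder, and in dimension three we find all the inequalities between thresholds and masses. We also show that equality in Pham's inequality, or in the Demailly-Pham inequality, forces the singularity to be diagonal in suitable coordinates. This proves a conjecture of Bivi\`a-Ausina, which Baily recently established for homogeneous ideals.
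\vskip0.5cm
\n Keywords and Phrases: log canonical threshold, Lelong number, Monge-Amp\`ere mass, mixed multiplicity, integral closure.

\section{Introduction and main results:}

Let $\varphi$ be a plurisubharmonic (psh) germ at $0\in\bC^n$ with Lelong number $0<\nu(\varphi)<\infty$. We write $dd^c=\frac i\pi\partial\bar\partial$ and $\rho=\log\|z\|$. The log canonical threshold $c(\varphi)$ is the supremum of the $c>0$ for which $e^{-2c\varphi}$ is integrable near $0$. Let $c_k$ be the supremum of $c(\varphi|_H)$ over the $k$-planes $H\ni0$, let $c_0=0$, and put
$$x_k=c_k-c_{k-1},\qquad \ell_k=1/x_k,\qquad L_k=\ell_1\cdots\ell_k.$$
If $\varphi$ lies in Cegrell's class $\cE$ (see \cite{Ce04}), its higher Lelong numbers are
$$e_k=\int_{\{0\}}(dd^c\varphi)^k\wedge(dd^c\rho)^{n-k},\qquad e_0=1.$$
The main theorem of Pham \cite{Hi23} can be written as
\begin{equation}\label{pham}
e_k\geq L_k,\qquad 1\leq k\leq n.
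\end{equation}
It implies the inequality of Demailly and Pham \cite{DH14},
\begin{equation}\label{dp}
c(\varphi)\geq\frac{e_0}{e_1}+\frac{e_1}{e_2}+\dots+\frac{e_{n-1}}{e_n}.
\end{equation}
Pham asked whether the stronger bound $c_n-c_{n-1}\geq e_{n-1}/e_n$ holds (see \cite[Question 1.3]{Ki21}). De Fernex found a counterexample, recorded in \cite{Ba26}. We determine how $e_{n-1}$ does enter the inequality.

Let $(\cO,\fm)$ be the ring of holomorphic germs at $0$. For an ideal $\fa=(f_1,\dots,f_m)$, put $\varphi_\fa=\frac12\log\sum|f_j|^2$. We write $u\preceq w$ if $u\leq w+O(1)$ near $0$.

\begin{e-definition}
A psh germ is {\rm algebraic} if it equals $s\varphi_\fa+O(1)$ with $s>0$ and $\fa$ an $\fm$-primary ideal. The {\rm asymptotic multiplicities} of $\varphi$ are
$$\bar e_k=\sup\{e_k(\psi):\ \psi\text{ algebraic},\ \varphi\preceq\psi\}.$$
\end{e-definition}

These numbers are defined for every psh germ, and they are the limits of the masses of Demailly's approximants (Lemma \ref{approx}). For $\varphi=\varphi_\fa$ with $\fa$ an $\fm$-primary ideal, $\bar e_k=e_k$ is Teissier's mixed multiplicity. For $\varphi\in\cE$ we have $\bar e_k\leq e_k$, and the inequality can be strict (\cite{Li24}, \cite{LX26}).

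Our first result is the following.

\begin{theorem}\label{T1}
Let $\varphi$ be psh, let $3\leq k\leq n$, and assume $\bar e_k<\infty$. Put
$$r=\frac{\bar e_{k-1}}{\bar e_{k-2}},\qquad\theta=\Big(\frac{L_{k-1}}{\bar e_{k-1}}\Big)^{1/(k-2)}.$$
Then $\ell_k<\infty$, $\theta\leq1$, and
\begin{equation}\label{main}
\bar e_k\ \geq\ \frac{\bar e_{k-1}^{\,2}}{\bar e_{k-2}}+L_{k-1}\,\frac{(\ell_k-r)_+^{\,k-1}}{(\ell_k-\theta r)^{k-2}},
\end{equation}
where the last term is $0$ if $r\geq\ell_k$. The right-hand side is at least $L_k$, and it is strictly larger unless $\bar e_{k-1}=L_{k-1}$.
\end{theorem}

Thus \eqref{main} refines both \eqref{pham} and Teissier's inequality $e_ke_{k-2}\geq e_{k-1}^2$ for ideals. For the masses $e_j$ of an arbitrary function in $\cE$ we prove:

\begin{theorem}\label{T2}
Let $\varphi\in\cE$, let $3\leq k\leq n$, and put $h_k=1+\frac12+\dots+\frac1{k-2}$. Then
\begin{equation}\label{quad}
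e_k\geq L_k+\frac{(e_{k-1}-L_{k-1})^2}{h_k\,e_{k-2}}.
\end{equation}
For $k=3$, inequality \eqref{main} also holds with $e_j$ in place of $\bar e_j$.
\end{theorem}

No better bound than \eqref{main} exists in terms of the same quantities, and in dimension three there is no further inequality at all:

\begin{theorem}\label{T3}
{\rm i)} For every $\varphi$ as in Theorem \ref{T1}, there is a sequence of algebraic germs on $\bC^k$ for which \eqref{main} is an equality and whose invariants $(\bar e_{k-2},\bar e_{k-1},L_{k-1},L_k)$ converge to those of $\varphi$.

\n
{\rm ii)} Let $n=3$. The invariants of any $\varphi\in\cE$ satisfy, with $r=e_2/e_1$,
$$0<e_1=\ell_1\leq\ell_2\leq\ell_3,\qquad r\geq\ell_2,\qquad e_3\geq\ell_1\Big(r^2+\frac{\ell_2(\ell_3-r)_+^2}{\ell_3-\ell_2}\Big).$$
Conversely, all rational numbers satisfying these conditions are the invariants of an algebraic germ.
\end{theorem}

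For example, the ideal $(z_1^3+z_2^3,\,z_2^4,\,z_2^2z_3^2,\,z_3^6)$ has $(\ell_1,\ell_2,\ell_3)=(3,3,6)$ and $(e_1,e_2,e_3)=(3,12,60)$. Here \eqref{pham} gives $e_3\geq54$, while \eqref{main} gives the exact value $60$.

Our last theorem describes the case of equality in the earlier bounds.

\begin{theorem}\label{T4}
Let $\varphi$ be psh with $\bar e_n<\infty$. The following are equivalent:

\n
{\rm i)} $\bar e_n=L_n$;

\n
{\rm ii)} $c(\varphi)=\sum_{i=1}^n\bar e_{i-1}/\bar e_i$;

\n
{\rm iii)} there are holomorphic coordinates $z$ at $0$ and numbers $0<\lambda_1\leq\dots\leq\lambda_n$ such that, with $\psi_\lambda=\max_i\lambda_i\log|z_i|$, the multiplier ideals $\cJ(t\varphi)$ and $\cJ(t\psi_\lambda)$ at $0$ coincide for all $t>0$.

\n
In that case $\lambda_i=\ell_i$. For $\varphi\in\cE$, equality in \eqref{pham} with $k=n$ and equality in \eqref{dp} are each equivalent to {\rm iii)} together with $e_n=\lambda_1\cdots\lambda_n$.
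\end{theorem}

\begin{corollary}\label{C}
Let $I\subset\fm$ be an ideal of height at least $l\geq1$, and let $e_1,\dots,e_l$ be the mixed multiplicities of its restriction to a general $l$-plane. Then $c(\varphi_I)=\sum_{i=1}^le_{i-1}/e_i$ if and only if
$$\overline I=\overline{(z_1^{d_1},\dots,z_l^{d_l})}$$
for some holomorphic coordinates $z$ and positive integers $d_i$.
\end{corollary}

\begin{remark}\rm
Corollary \ref{C} is the conjecture of Bivi\`a-Ausina \cite{BA24} in the local form discussed by Baily \cite{Ba26}. Baily proved it for homogeneous ideals and for $n=2$. He also asked whether Pham's bound can be attained by an ideal for which \eqref{dp} is strict. By Theorem \ref{T4} it cannot. Earlier results on the equality case include those of Rashkovskii \cite{Ra15}.
\end{remark}

\begin{remark}\rm
Two questions remain open for $k\geq4$. We do not know whether \eqref{main} holds for the masses $e_j$ when they differ from the $\bar e_j$; in that case we prove only \eqref{quad}, whose constant we do not claim to be optimal. We also do not determine the joint range of all of $c_1,\dots,c_k,e_1,\dots,e_k$.
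\end{remark}

The proofs compare $\varphi$ with the extremal function of a divisor that computes its threshold. This device comes from the theory of normalized volumes (\cite{Liu18}, \cite{LX20}). Slicing an ideal by the powers of a general linear form, as in Lemma \ref{morse}, is related to the degeneration used in \cite{Hi23}. We do not assume \eqref{pham}: Lemma \ref{tower} gives a new proof of it.

\section{Some tools from pluripotential theory and commutative algebra:}

Planes always pass through $0$, and ``almost every'' refers to the invariant probability measure on the Grassmannian.

\medskip
{\bf 2.1. Thresholds and valuations:}

By \cite[Theorem 1.3]{Hi17} (see also \cite{Hi23}), $c_k$ is the integrability exponent of $\varphi$ for the measure $\|z\|^{2(k-n)}dV$. Moreover $\nu(\varphi)=\ell_1\leq\ell_2\leq\dots\leq\ell_n$, and $c_j(\varphi|_H)=c_j(\varphi)$ for $j\leq k$ and almost every $k$-plane $H$.

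A divisorial valuation is a positive multiple $v$ of $\ord_E$, where $E$ is a prime divisor on a modification of $\bC^n$. Unless stated otherwise, its center is $0$. We denote by $A(v)$ its log discrepancy, and by $v(u)$ the corresponding multiple of the generic Lelong number of $u$ along $E$. If the center of $v$ contains $0$, a change of variables gives
\begin{equation}\label{val}
v(f)+A(v)\geq v(u)\quad\text{for }f\in\cJ(u),\qquad\text{hence}\quad A(v)\geq c(u)\,v(u).
\end{equation}
Two psh germs $u,w$ satisfy $v(u)=v(w)$ for all divisorial $v$ centered at $0$ if and only if $\cJ(tu)=\cJ(tw)$ for all $t>0$ (\cite[Theorem A]{BFJ08}, with \cite{GZ15}).

We use the Ohsawa-Takegoshi theorem in the following form (see \cite{De12}). If $H$ is a plane, every $f\in\cJ(u|_H)$ extends to an element of $\cJ(u)$. If $H=\{z_n=0\}$ and $0<\epsilon<1$, it extends to an element of $\cJ(u+(1-\epsilon)\log|z_n|)$.

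\medskip
{\bf 2.2. Mixed masses:}

For germs $u_i\in\cE$, put $\la u_1\cdots u_n\ra=\int_{\{0\}}dd^cu_1\wedge\dots\wedge dd^cu_n$, and extend this symmetric product multilinearly to differences. For the germs $\varphi_\fa$ of $\fm$-primary ideals it is the mixed multiplicity (see \cite[Section 4]{Hi23}). The {\it Rees divisors} of $\fa$ are the exceptional prime divisors of its normalized blow-up. We need four known properties.

\smallskip\n
(M1) If $u\preceq w$, then $\la u\,u_2\cdots u_n\ra\geq\la w\,u_2\cdots u_n\ra$ (\cite[Lemma 4.1]{ACCP09}).

\smallskip\n
(M2) If $D$ is a difference of germs in $\cE$, then $\la D^2u_3\cdots u_n\ra\geq0$. In particular the Cauchy-Schwarz inequality holds, and the sequence $(e_k)$ is log-convex.

\smallskip\n
(M3) If $\fa$ is $\fm$-primary, there are numbers $d_F>0$, indexed by its Rees divisors, such that $\la u\,\varphi_\fa^{n-1}\ra=\sum_Fd_F\ord_F(u)$ for all $u\in\cE$. This is Rees's degree formula; for psh $u$ see \cite[Section 5]{BFJ08}.

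\smallskip\n
(M4) The restrictions of $u_1,\dots,u_k\in\cE$ to almost every $k$-plane belong to $\cE$, and the mean value of their mixed mass is $\la u_1\cdots u_k\,\rho^{n-k}\ra$.

\smallskip
We recall why (M2) and (M4) hold in $\cE$. Represent the germs in Cegrell's class $\mathcal F$ of a ball, which we rescale to the unit ball. Approximate them from above by continuous functions in $\cE_0$, and integrate against $-h_\epsilon$, where $h_\epsilon=\max(\epsilon\rho,-1)$. For the approximants, (M2) comes from
$$\int-h_\epsilon(dd^cD)^2\wedge\Theta=\int dD\wedge d^cD\wedge dd^ch_\epsilon\wedge\Theta\geq0,\qquad\Theta=dd^cu_3\wedge\dots\wedge dd^cu_n,$$
and (M4) comes from Crofton's formula $\int[H]\,dH=(dd^c\rho)^{n-k}$. The mixed integrals increase to their limits along the approximation (\cite[Section 5]{Ce04}). Finally let $\epsilon\to0$; compare \cite[Lemma 2.1]{DH14}.

\medskip
{\bf 2.3. Multiplicities:}

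Let $C$ be a reduced analytic local ring of dimension $d$. Mixed multiplicities of primary ideals of $C$ are additive in each argument with respect to products, reverse inclusions, and depend only on integral closures. A general element of one argument may be factored out. The Minkowski inequality reads
$$e(J,K^{[d-1]})^d\leq e(J)\,e(K)^{d-1}.$$
For these facts see \cite[Chapter 17]{SH06}. If $(J_p)$ are primary ideals with $J_pJ_q\subset J_{p+q}$, then by Cutkosky \cite{Cu14}
\begin{equation}\label{cut}
\lim_{p\to\infty}\frac{d!}{p^d}\dim_\bC(C/J_p)=\lim_{p\to\infty}\frac{e(J_p)}{p^d}.
\end{equation}

\medskip
{\bf 2.4. Approximation:}

For large $p$ the germ
$$\varphi_p=\tfrac1p\,\varphi_{\cJ(p\varphi)+\fm^{p^2}}$$
is algebraic, and $\varphi\preceq\varphi_p$ by Demailly's approximation theorem \cite{De12}.

\begin{lemma}\label{approx}
As $p\to\infty$, we have $v(\varphi_p)\to v(\varphi)$ for every divisorial $v$, $e_k(\varphi_p)\to\bar e_k(\varphi)$, and $c_k(\varphi_p)\to c_k(\varphi)$. For almost every hyperplane $H$, we have $\bar e_k(\varphi|_H)=\bar e_k(\varphi)$ for $k<n$.
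\end{lemma}

\begin{proof}
By \eqref{val}, $v(\varphi)\geq v(\varphi_p)\geq\min\{v(\varphi)-A(v)/p,\ p\,v(\fm)\}$. This gives the first claim. Suppose $\varphi\preceq\psi=s\varphi_\fa$ with $\fa$ an $\fm$-primary ideal. Applying the first claim to the Rees divisors of $\fa$, we get $\varphi_p\preceq(1-\epsilon)\psi$ for large $p$. The second claim now follows from (M1).

Let $u=\frac1p\varphi_{\cJ(p\varphi)}$, so that $e^{2p(u-\varphi)}$ is integrable. Since $\|z\|^{2(k-n)}\in L^{(n+1)/n}$, H\"older's inequality shows that $e^{2p(u-\varphi)/(n+1)}$ is integrable for $\|z\|^{2(k-n)}dV$. A second application gives
$$\frac1{c_k(\varphi)}\leq\frac1{c_k(u)}+\frac{n+1}p.$$
The threshold of a sum of ideals is at most the sum of their thresholds \cite{DK01}. Hence $c_k(\varphi)\leq c_k(\varphi_p)\leq c_k(u)+k/p$, and the third claim follows.

For almost every hyperplane $H$ and all $p$, the theorems of Fubini and Ohsawa-Takegoshi give
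$$\fm\cJ(p\varphi)|_H\subset\cJ(p\varphi|_H)\subset\cJ(p\varphi)|_H.$$
Since $\varphi_p\preceq\frac12\nu(\varphi)\rho$ for large $p$, we get $(1+O(1/p))\varphi_p|_H\preceq(\varphi|_H)_p\preceq\varphi_p|_H$. As $e_k(\varphi_p|_H)=e_k(\varphi_p)$ for general $H$, the last claim follows.
\end{proof}

\section{A test weight and two auxiliary estimates:}

\begin{lemma}\label{test}
Let $n\geq2$ and let $\varphi$ be algebraic. There are a divisorial valuation $v$ and an algebraic germ $\psi$ with $\varphi\preceq\psi$, $v(\varphi)=v(\psi)=1$ and $A(v)=c_n(\varphi)$, having the following property. Put $a=v(\fm)$ and $V=e_n(\psi)$. For every $u\in\cE$ with $\nu(u)>0$,
\begin{align}
\la u\,\psi^{n-1}\ra&=v(u)\,V,\label{t1}\\
c_{n-1}(u)\,\la u\,\psi^{n-2}\rho\ra&\leq\big(c_n(\varphi)-a\big)\,aV.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\varphi=\varphi_I$, where $I$ is $\fm$-primary and hence generated by polynomials. By \cite[Corollary 1.4.3]{BCHM10} (see also \cite{LX20}), there is a projective birational morphism $\pi:Y\to\bC^n$ with these properties: $Y$ is normal, $\pi$ is an isomorphism outside $0$, $E=\pi^{-1}(0)$ is a prime divisor computing $c(\varphi)$, and $-E$ is $\mathbb Q$-Cartier and $\pi$-ample.

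For sufficiently divisible $q$, the variety $Y$ is the blow-up of $\fq=\pi_*\cO_Y(-qE)$, and $\fq\cO_Y=\cO_Y(-qE)$. Put
$$b=\ord_E(I),\qquad v=\ord_E/b,\qquad\psi=\tfrac bq\,\varphi_\fq.$$
Then $\varphi\preceq\psi$. Since $E$ is the only Rees divisor of $\fq$, (M3) gives \eqref{t1}. In particular $e_{n-1}(\psi)=aV$.

Let $H=\{z_n=0\}$ be a general hyperplane, so that $v(z_n)=a$. We claim that every Rees divisor $F$ of $\fq|_H$ satisfies
\begin{equation}\label{adj}
A_H(F)\leq(A(v)-a)\ord_F(\psi|_H),
\end{equation}
where $A_H$ is the log discrepancy over $H$.

The divisor $F$ lies on the normalization of the strict transform of $H$ in $Y$. So it maps finitely onto a subvariety $F'\subset E$ of dimension $n-2$. At the generic point of $F'$, choose an equation $s$ of $qE$ and regular functions $t_1,\dots,t_{n-2}$ that restrict to a transcendence basis of $\bC(F')$. Define a rational function $G$ by
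$$\omega\wedge dz_n=G\,dz_1\wedge\dots\wedge dz_n,\qquad\omega=\frac{ds}s\wedge dt_1\wedge\dots\wedge dt_{n-2}.$$
Near the generic point of $F'$, the function $G$ is regular outside $E$. The form $\omega\wedge dz_n/z_n$ is a product of logarithmic forms at the generic point of $E$, so it has at most a simple pole there. Thus $\ord_EG\geq-\kappa$, where $\kappa=A(E)-\ord_E(z_n)=b(A(v)-a)$. By normality, $G^qs^\kappa$ is regular at the generic point of $F'$.

On $H$ we have $\omega=G\,dz_1\wedge\dots\wedge dz_{n-1}$. This form has exactly a simple pole along $F$, with residue $\ord_F(s)\,dt_1\wedge\dots\wedge dt_{n-2}\neq0$. Hence $\ord_F(G|_H)=-A_H(F)$. Therefore $qA_H(F)\leq\kappa\ord_F(s)$, which is \eqref{adj}.

For almost every $H$, \eqref{val} and \eqref{adj} give
$$c_{n-1}(u)\ord_F(u|_H)\leq(A(v)-a)\ord_F(\psi|_H).$$
Sum over $F$ using (M3) on $H$, then average over $H$ using (M4). Since $e_{n-1}(\psi)=aV$, we obtain \eqref{t2}.
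\end{proof}

\begin{lemma}\label{tower}
In Lemma \ref{test}, let $c_i,x_i,\ell_i,L_i$ be the invariants of $\varphi$. Then $0<a\leq x_n$ and
\begin{equation}\label{t3}
e_n(\varphi)\geq V\geq L_n\,\frac{\exp(a\ell_n-1)}{a\ell_n}\geq L_n.
\end{equation}
Moreover, for $u$ as in Lemma \ref{test},
\begin{equation}\label{t4}
\la u\,\psi^{n-2}\rho\ra\leq\frac{c_{n-1}}{c_{n-1}(u)}\,x_nV.
\end{equation}
\end{lemma}

\begin{proof}
Taking $u=\psi$ in \eqref{t2} gives $c_{n-1}(\psi)\leq c_n-a$. Also $c_j(\psi)\geq c_j$ for all $j$. Hence $a\leq x_n\leq c_{n-1}$, and so
$$x_nc_{n-1}-(c_n-a)a=(x_n-a)(c_{n-1}-a)\geq0.$$
With \eqref{t2}, this proves \eqref{t4}.

We prove \eqref{t3} by induction on $n$, starting from $e_1=L_1$. Put $y_i=x_i(\psi)$ for $i<n$, put $y_n=a$, and let $Y_j=y_1+\dots+y_j$. Then $Y_j\geq c_j$ for $j<n$, and $Y_n\leq c_n$. Summation by parts gives
$$\sum_{i=1}^n(\ell_iy_i-1)=\ell_n(Y_n-c_n)-\sum_{j<n}(\ell_{j+1}-\ell_j)(Y_j-c_j)\leq0.$$
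Since $t\leq\exp(t-1)$, it follows that $\prod_{i<n}\ell_iy_i\leq\exp(1-a\ell_n)$. By induction on a general hyperplane, $aV=e_{n-1}(\psi)\geq1/(y_1\cdots y_{n-1})$. Thus $V\geq L_n/\prod_{i\leq n}\ell_iy_i$, which yields \eqref{t3}.
\end{proof}

Restricting to planes and using Lemma \ref{approx}, we obtain
\begin{equation}\label{base}
\bar e_k\geq L_k\quad\text{for every psh germ and every }k.
\end{equation}
In particular $\ell_1,\dots,\ell_k$ are finite when $\bar e_k$ is finite.

The next estimate does not involve thresholds. It is a local analogue of the holomorphic Morse inequalities.

\begin{lemma}\label{morse}
Let $n\geq3$, and let $\varphi,\psi$ be algebraic. Put $N=n-1$, $e_j=e_j(\varphi)$ and $r=e_{n-1}/e_{n-2}$. Then for all $\tau\geq0$,
$$e_n\geq re_{n-1}\Big[1-\Big(1-\frac\tau r\Big)_+^N\Big]+\frac{\la\varphi\,(\varphi-\tau\rho)\,\psi^{n-2}\ra_+^N}{\la\varphi\,\psi^{n-1}\ra^{N-1}}.$$
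\end{lemma}

\begin{proof}
By homogeneity we may take $\varphi=\varphi_I$ and $\psi=\varphi_\fq$. Choose a general $g\in I$ and then a general linear form $h$. Put $S=\cO/(g)$ and $T=S/(h)$. By Bertini's theorem these are complete intersections with isolated singularities, of dimensions $N$ and $N-1\geq1$. So they are reduced.

Define $J_{p,j}=(I^pS:h^j)$. The exact sequences
$$0\to S/J_{p,j+1}\xrightarrow{\ h\ }S/J_{p,j}\to T/J_{p,j}T\to0$$
give, with $m=\lfloor\tau p\rfloor$,
\begin{equation}\label{len}
\dim(S/I^pS)=\sum_{j<m}\dim(T/J_{p,j}T)+\dim(S/J_{p,m}).
\end{equation}
Since $h$ is general, $w(h)=w(\fm)$ for each Rees valuation $w$ of $IS$. Hence $\fm^jJ_{p,j}\subset\overline{I^pS}$, and the same inclusion holds in $T$.

Let $C$ be $S$ or $T$, let $d=\dim C$, and let $K$ be $I$ or $\fq$. The inclusion gives
$$e_C(J_{p,j},K^{[d-1]})\geq p\,e_C(I,K^{[d-1]})-j\,e_C(\fm,K^{[d-1]}),$$
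where the left side is $0$ for the unit ideal. For fixed $s\geq0$, the ideals $J_{p,\lfloor sp\rfloor}C$ form a graded family. By Minkowski's inequality and \eqref{cut},
$$\liminf_{p\to\infty}\frac{d!}{p^d}\dim(C/J_{p,\lfloor sp\rfloor}C)\geq\frac{\big(e_C(I,K^{[d-1]})-s\,e_C(\fm,K^{[d-1]})\big)_+^d}{e_C(K)^{d-1}}.$$
For $C=T$ and $K=I$, the right side is $e_{n-1}(1-s/r)_+^{N-1}$. For $C=S$, $K=\fq$ and $s=\tau$, it is the last term in the statement.

Multiply \eqref{len} by $N!/p^N$ and let $p\to\infty$. The left side tends to $e_n$. By Fatou's lemma, the sum over $j$ contributes at least
$$N\int_0^\tau e_{n-1}(1-s/r)_+^{N-1}\,ds=re_{n-1}\big[1-(1-\tau/r)_+^N\big].\qedhere$$
\end{proof}

The last lemma is needed for the equality case.

\begin{lemma}\label{newton}
Let $z$ be holomorphic coordinates at $0$, and let $v$ be a divisorial valuation whose center contains $0$. Then $\delta=A(v)-\sum v(z_i)\geq0$. For every nonzero $f\in\cO$ and every vertex $m$ of its Newton polyhedron,
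$$v(f)\leq\sum m_iv(z_i)+|m|\,\delta.$$
\end{lemma}

\begin{proof}
Applying \eqref{val} to $\log|z_1\cdots z_n|$ gives $\delta\geq0$. We may assume $m\neq0$. Choose positive integer weights $b_i$ for which $z^m$ is the unique monomial of $f$ of least weight. Then $f_t=t^{-b\cdot m}f(t^{b_1}z_1,\dots,t^{b_n}z_n)$ tends to a nonzero multiple of $z^m$ as $t\to0$. Put
$$u_t=\frac1{|m|}\log|f_t|+\sum\Big(1-\frac{m_i}{|m|}\Big)\log|z_i|.$$
We have $c(u_0)=1$, and $c(u_t)=c(u_1)$ for $t\neq0$. Semicontinuity of the threshold \cite{DK01} gives $c(u_1)\geq1$. Thus $A(v)\geq v(u_1)$, which is the assertion.
\end{proof}

\section{Proof of the main results and the corollary:}

{\bf 4.1. Proof of Theorem \ref{T1}:}

By \eqref{base}, $\ell_k<\infty$ and $\theta\leq1$. Put $N=k-1$ and
$$\Phi(\tau)=r\bar e_{k-1}\big[1-(1-\tau/r)_+^N\big]+L_k(1-\tau/\ell_k)_+^N.$$
We first show that $\bar e_k\geq\Phi(\tau)$ for all $\tau\geq0$. By Lemma \ref{approx} we may assume that $\varphi$ is algebraic. After restricting to a general $k$-plane, we may assume $k=n$.

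Take $\psi$ from Lemma \ref{test}. By \eqref{t1}, (M1) and \eqref{t4},
$$\la\varphi\,\psi^{n-1}\ra=V,\qquad\la\varphi^2\psi^{n-2}\ra\geq V,\qquad\la\varphi\,\psi^{n-2}\rho\ra\leq V/\ell_n.$$
So the last term in Lemma \ref{morse} is at least $V(1-\tau/\ell_n)_+^N$. Since $V\geq L_n$, we get $e_n\geq\Phi(\tau)$.

It remains to maximize $\Phi$. We have $\Phi(0)=L_k$ and
$$\Phi'(\tau)=N\bar e_{k-1}\big[(1-\tau/r)_+^{N-1}-\theta^{N-1}(1-\tau/\ell_k)_+^{N-1}\big].$$
If $r\geq\ell_k$, the maximum is $\Phi(r)=r\bar e_{k-1}$. If $r<\ell_k$, it is attained at the point $\tau\in[0,r]$ where
$$1-\tau/\ell_k=\sigma,\qquad1-\tau/r=\theta\sigma,\qquad\sigma=\frac{\ell_k-r}{\ell_k-\theta r},$$
and it equals $r\bar e_{k-1}+L_{k-1}(\ell_k-\theta r)\sigma^N$. In both cases the maximum is the right-hand side of \eqref{main}. It is at least $\Phi(0)$, and it is strictly larger when $\Phi'(0)=N(\bar e_{k-1}-L_{k-1})>0$.\qed

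\medskip
{\bf 4.2. Proof of Theorem \ref{T2}:}

We prove that for all $t\geq0$,
\begin{equation}\label{lin}
e_k-2te_{k-1}+h_kt^2e_{k-2}\geq L_k\Big(1-\frac{2t}{(k-1)\ell_k}\Big)_+^{k-1}.
\end{equation}
The left side is linear in the masses, so by (M4) we may assume $k=n$. Put $N=n-1$ and $\lambda=(1-2tx_n/N)_+$. Apply Lemma \ref{test} to $\varphi_p$, obtaining $v,\psi,V$, and put $\chi=\lambda\psi$. Then $\varphi\preceq\chi$. By (M2),
$$\sum_{j=0}^{N-2}(j+1)\Big\la\Big(\varphi-\chi-\frac t{j+1}\rho\Big)^2\chi^j\varphi^{n-2-j}\Big\ra\geq0.$$
We expand this using the polynomial identities
\begin{align*}
\sum_{j=0}^{N-2}(j+1)(X-Y)^2Y^jX^{N-2-j}&=X^N-NXY^{N-1}+(N-1)Y^N,\\
\sum_{j=0}^{N-2}(X-Y)Y^jX^{N-2-j}&=X^{N-1}-Y^{N-1}.
\end{align*}
By (M1), $\la\rho^2\chi^j\varphi^{n-2-j}\ra\leq e_{n-2}$. Hence the left side of \eqref{lin} is at least
\begin{equation}\label{br}
\lambda^{N-1}\Big[N\la\varphi^2\psi^{n-2}\ra-(N-1)\lambda\la\varphi\,\psi^{n-1}\ra-2t\la\varphi\,\psi^{n-2}\rho\ra\Big].
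\end{equation}
If $\lambda=0$, this proves \eqref{lin}. Assume $\lambda>0$ and let $p\to\infty$.

By (M1), $\la\varphi^2\psi^{n-2}\ra\geq V$. By \eqref{val}, $v(\varphi)\leq c_n(\varphi_p)/c_n(\varphi)=1+o(1)$. So \eqref{t1} and \eqref{t4} give
$$\la\varphi\,\psi^{n-1}\ra\leq(1+o(1))V,\qquad\la\varphi\,\psi^{n-2}\rho\ra\leq(x_n+o(1))V.$$
Since $N-(N-1)\lambda-2tx_n=\lambda$, the quantity \eqref{br} is at least $(\lambda^N-o(1))V$. Finally $V\geq L_n(\varphi_p)\to L_n$. This proves \eqref{lin}.

By Bernoulli's inequality, the right side of \eqref{lin} is at least $L_k-2tL_{k-1}$. Taking $t=(e_{k-1}-L_{k-1})/(h_ke_{k-2})\geq0$ gives \eqref{quad}. For $k=3$ and $t\leq e_2/e_1$, inequality \eqref{lin} says that $e_3\geq\Phi(t)$, with $\Phi$ formed from the $e_j$. We conclude as in 4.1.\qed

\medskip
{\bf 4.3. Proof of Theorem \ref{T3}:}

Let $k\leq\ell_1\leq\dots\leq\ell_k$ be integers. Let $J$ be a monomial ideal of finite colength in the variables $z'=(z_2,\dots,z_k)$, all of whose monomials $z^m$ satisfy $\sum m_i/\ell_i\geq1$. Put
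$$g=z_1^{\ell_1}+\dots+z_k^{\ell_k},\qquad I=(g)+J.$$
We claim that, for $1\leq j\leq k$,
\begin{equation}\label{ex}
c_j(\varphi_I)=\frac1{\ell_1}+\dots+\frac1{\ell_j},\qquad e_j(I)=\ell_1e_{j-1}(J).
\end{equation}

We have $\log|g|\preceq\varphi_I\preceq\max\ell_i\log|z_i|$. The restriction of $g$ to the first $j$ coordinates has threshold $\sum_{i\leq j}1/\ell_i$, because this sum is at most $1$. The function on the right has the same threshold on a general $j$-plane. This proves the first formula.

The number $e_j(I)$ is the multiplicity of the complete intersection defined by $j$ general elements of $I$. These can be taken to be $g+f_1,f_2,\dots,f_j$, with $f_i\in J$ and $f_2,\dots,f_j$ general. Since $g+f_1$ has order $\ell_1$, the multiplicity is at least $\ell_1e_{j-1}(J)$. Since $g+f_1$ is monic of degree $\ell_1$ in $z_1$, cutting with $k-j$ general linear forms in $z'$ gives the reverse inequality. This proves \eqref{ex}.

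We use two families. Their parameters may be rational: multiply them all by a suitable integer $q$, and replace $\varphi_I$ by $\varphi_I/q$.

\smallskip
(a) Let $\ell_1\leq\ell_2=\dots=\ell_{k-1}=\mu\leq r<\ell_k\leq s$. Put $b=\ell_k(r-\mu)/(\ell_k-\mu)$ and
$$J=(z_i^r,\ z_i^{r-b}z_k^b,\ z_k^s:\ 2\leq i<k).$$
The condition on monomials holds because $(r-b)/\mu+b/\ell_k=1$. Since $J\subset\fm^r$ and $z_i^r\in J$ for $2\leq i<k$, we have $e_j(J)=r^j$ for $j\leq k-2$. The region under the Newton polyhedron of $J$ is the union of two simplices: $\{|m|\leq r\}$, and the simplex whose vertices are the exponents of $z_k^r$, $z_k^s$ and the $z_i^{r-b}z_k^b$. Thus
$$e_{k-1}(J)=r^{k-1}+(s-r)(r-b)^{k-2},\qquad r-b=\frac{\mu(\ell_k-r)}{\ell_k-\mu}.$$
Here $\theta r=\mu$, and \eqref{main} is an equality when $s=\ell_k$.

\smallskip
(b) Let $\ell_k\leq r\leq s$, and let $r_2\leq\dots\leq r_{k-2}\leq r$ with $r_i\geq\ell_i$. Put
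$$J=(z_2^{r_2},\dots,z_{k-2}^{r_{k-2}},z_{k-1}^r,z_k^s).$$
Then $e_{k-2}(I)=\ell_1r_2\cdots r_{k-2}$, $e_{k-1}(I)=re_{k-2}(I)$ and $e_k(I)=se_{k-1}(I)$. So \eqref{main} is an equality when $s=r$.

\smallskip
For $k=3$, letting $s$ vary in (a) and (b) produces every rational point of the region in ii). The necessity of the conditions follows from \eqref{base} and Theorem \ref{T2}, since $\theta r=\ell_2$ when $k=3$.

For i), let $\varphi$ be given. Log-convexity yields $\bar e_{k-1}\leq\ell_1r^{k-2}$ and $\bar e_{k-2}\leq\ell_1r^{k-3}$.

If $r<\ell_k$, put $\ell_1'=\bar e_{k-1}/r^{k-2}\leq\ell_1$ and $\mu=\theta r\leq r$. Then $\ell_1'\mu^{k-2}=L_{k-1}\geq\ell_1^{k-1}$, so $\mu\geq\ell_1\geq\ell_1'$. Use (a) with the parameters $\ell_1',\mu,r,\ell_k$ and $s=\ell_k$.

If $r\geq\ell_k$, use (b) with $s=r$ and $r_i=\ell_i^{1-t}r^t$. Since $L_{k-2}\leq\bar e_{k-2}\leq\ell_1r^{k-3}$, we can choose $t\in[0,1]$ so that $\ell_1r_2\cdots r_{k-2}=\bar e_{k-2}$.

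In both cases the formulas reproduce the four invariants of $\varphi$. It remains to approximate the parameters by rational ones satisfying the same linear constraints.\qed

\medskip
{\bf 4.4. Proof of Theorem \ref{T4}:}

Assume iii). By Lemma \ref{approx}, $\varphi$ has the same $c_k$ and $\bar e_k$ as $\psi_\lambda$, namely $\sum_{i\leq k}1/\lambda_i$ and $\lambda_1\cdots\lambda_k$. This gives ii) and $\lambda_i=\ell_i$.

Assume ii). Put $y_i=\bar e_{i-1}/\bar e_i$, which is non-increasing in $i$, and put $y_{n+1}=0$. Then
$$0=\sum_{i=1}^n(x_i-y_i)\geq\sum_{i=1}^ny_i\log\frac{x_i}{y_i}=\sum_{k=1}^n(y_k-y_{k+1})\log\frac{\bar e_k}{L_k}.$$
By \eqref{base} each term of the last sum is non-negative. The term $k=n$ must vanish, which gives i).

We prove that i) implies iii) by induction on $n$. The case $n=1$ is clear. Let $n\geq2$ and assume $\bar e_n=L_n$.

\smallskip
Step 1: Construction of the coordinates.

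We have $\bar e_{n-1}=L_{n-1}$, by Theorem \ref{T1} if $n\geq3$ and trivially if $n=2$. By Lemma \ref{approx}, i) then holds on almost every hyperplane $H$. Fix such an $H=\{z_n=0\}$, with the same $c_1,\dots,c_{n-1}$ as $\varphi$. By induction there are coordinates $\zeta_1,\dots,\zeta_{n-1}$ on $H$ with $\zeta_i\in\cJ(t\varphi|_H)$ for all $t<c_{n-1}+x_i$.

Fix $i<n$ and an integer $M\geq x_1/x_n$. For small $\epsilon>0$, let $W_\epsilon$ be the set of extensions of $\zeta_i$ that belong to
$$\cJ\big((c_{n-1}+x_i-\epsilon)\varphi+(1-\epsilon)\log|z_n|\big).$$
By the Ohsawa-Takegoshi theorem, $W_\epsilon$ is a non-empty affine space. It decreases as $\epsilon$ decreases, so its image in $\cO/\fm^M$ is eventually constant. Hence there is an extension $z_i$ of $\zeta_i$ that lies in $W_\epsilon+\fm^M$ for all small $\epsilon$. The germs $z_1,\dots,z_n$ form a coordinate system. By \eqref{val}, for every divisorial $v$ and $i<n$,
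\begin{equation}\label{coord}
v(z_i)\geq\min\big\{Mv(\fm),\ (c_{n-1}+x_i)v(\varphi)+v(\fm)-A(v)\big\}.
\end{equation}

Step 2: An upper bound by $\psi_\ell=\max\ell_i\log|z_i|$.

Let $v_p$ be the valuation given by Lemma \ref{test} for $\varphi_p$. Then $v_p(\varphi)\geq1$ and $A(v_p)\to c_n$. Both $e_n(\varphi_p)$ and $L_n(\varphi_p)$ tend to $L_n$, so \eqref{t3} forces $v_p(\fm)\to x_n$. By \eqref{coord}, $\liminf v_p(z_i)\geq x_i$ for $i<n$, and this also holds for $i=n$. Since $\sum v_p(z_i)\leq A(v_p)$, we obtain
$$v_p(z_i)\to x_i,\qquad A(v_p)-\sum v_p(z_i)\to0.$$
Let $w$ be the monomial valuation with $w(z_i)=x_i$. Lemma \ref{newton} gives $\limsup v_p(f)\leq w(f)$ for each nonzero $f\in\cO$. If $f\in\cJ(q\varphi)$, then $v_p(f)\geq q-A(v_p)$, and therefore $w(f)\geq q-c_n$. Also $w(\fm^{q^2})\geq q$ for large $q$. Since $\log|f|\preceq w(f)\psi_\ell$, it follows that for large $q$
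$$u_q:=(1-c_n/q)^{-1}\varphi_q\preceq\psi_\ell,\qquad e_n(u_q)\to L_n=e_n(\psi_\ell).$$

Step 3: Equality of valuations.

This step is a variant of Rees's multiplicity theorem. Fix an $\fm$-primary ideal $\fa$, and put $\chi=\varphi_\fa$, $D=u_q-\psi_\ell$ and
$$\delta_k=\la u_q^k\chi^{n-k}\ra-\la\psi_\ell^k\chi^{n-k}\ra\geq0.$$
We know that $\delta_n\to0$ as $q\to\infty$. For $k\geq2$ and $0\leq j\leq k-2$, put $\Theta_j=\psi_\ell^ju_q^{k-2-j}\chi^{n-k}$. Then $\delta_{k-1}=\sum_j\la D\chi\Theta_j\ra$. By (M1),
$$\la D^2\Theta_j\ra\leq\la Du_q\Theta_j\ra\leq\delta_k.$$
The numbers $\la\chi^2\Theta_j\ra$ are bounded by a fixed multiple of $e_n(u_q)$, because $u_q\preceq\psi_\ell\preceq\eta\chi$ for some fixed $\eta>0$. So (M2) gives $\delta_{k-1}=O(\sqrt{\delta_k})$, and hence $\delta_1\to0$.

By (M3), $\ord_F(u_q)\to\ord_F(\psi_\ell)$ for every Rees divisor $F$ of $\fa$. By Lemma \ref{approx}, this means $\ord_F(\varphi)=\ord_F(\psi_\ell)$. Every divisor centered at $0$ is a Rees divisor of some $\fm$-primary ideal. Thus iii) follows from the valuative criterion in 2.1.

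\smallskip
Finally, let $\varphi\in\cE$. Since $L_n\leq\bar e_n\leq e_n$, the equality $e_n=L_n$ is equivalent to iii) together with $e_n=\lambda_1\cdots\lambda_n$. By \eqref{quad} it implies $e_k=L_k$ for all $k$, hence equality in \eqref{dp}. Conversely, equality in \eqref{dp} implies $e_n=L_n$, by the argument for ii) $\Rightarrow$ i) applied to the $e_k$.\qed

\medskip
{\bf 4.5. Proof of Corollary \ref{C}:}

The ``if'' part is a direct computation. For the converse, let $H$ be a general $l$-plane and put $c=c(\varphi_I)$. Then
$$c\geq c(\varphi_I|_H)\geq\sum_{i\leq l}e_{i-1}/e_i=c.$$
So Theorem \ref{T4} applies on $H$. It gives coordinates $\zeta_1,\dots,\zeta_l$ in which $\varphi_I|_H$ and $\max\ell_i\log|\zeta_i|$ have the same value on all divisorial valuations. Testing with monomial valuations shows that the vertices of the Newton polyhedron of $I|_H$ are the points $\ell_i$ on the coordinate axes. Hence the $\ell_i$ are integers. By the valuative criterion for integral dependence,
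\begin{equation}\label{onH}
\varphi_I|_H=\max_i\ell_i\log|\zeta_i|+O(1).
\end{equation}

The jumping numbers of $I$ are discrete. So the Ohsawa-Takegoshi theorem extends $\zeta_i$ to a germ $z_i$ that lies in $\cJ(t\varphi_I)$ for all $t<c+x_i$. Complete $z'=(z_1,\dots,z_l)$ to a coordinate system by linear equations $z''=(z_{l+1},\dots,z_n)$ of $H$.

On a log resolution of $I$, choose a divisorial valuation $v$ whose center contains $0$, with $v(I)=1$ and $A(v)=c=\sum_{i\leq l}x_i$. By \eqref{val}, $v(z_i)\geq x_i$ for $i\leq l$. The inequality $\delta\geq0$ of Lemma \ref{newton} then forces $\delta=0$, $v(z_i)=x_i$ for $i\leq l$, and $v(z_i)=0$ for $i>l$. By the same lemma, every monomial $z^m$ of every $f\in I$ satisfies $\sum_{i\leq l}m_i/\ell_i\geq1$. Therefore
$$|f(z',z'')-f(z',0)|=O\big(\|z''\|\max_{i\leq l}|z_i|^{\ell_i}\big).$$
Together with \eqref{onH}, this gives $\varphi_I=\max_{i\leq l}\ell_i\log|z_i|+O(1)$ near $0$. Hence $\overline I=\overline{(z_1^{\ell_1},\dots,z_l^{\ell_l})}$.\qed

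\end{document}
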